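\documentclass{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}

\newcommand{\C}{\mathcal{C}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Lie}{\mathfrak{L}}
\newcommand{\Decomp}{\mathbf{Decomp}}
\newcommand{\Free}{\mathbf{Free}}
\newcommand{\Proj}{\mathbf{Proj}}
\newcommand{\op}{\mathrm{op}}
\DeclareMathOperator{\dep}{dep}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Aut}{Aut}
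\DeclareMathOperator{\AQ}{AQ}
\DeclareMathOperator{\spn}{span}

\begin{document}

\title{The connectivity of the stable rank filtration on direct sum $K$-theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Campbell and Zakharevich describe the quotients of the stable rank filtration on direct sum $K$-theory in terms of posets of decompositions, which are wedges of spheres over fields and Dedekind domains. We bound the connectivity of these posets for free modules over any ring of finite stable rank, and for projective modules over any commutative noetherian ring of finite dimension. Both bounds are optimal in every rank. In particular, the posets are wedges of spheres whenever the stable rank is at most $2$, respectively the dimension is at most $1$, and neither threshold can be raised.
\end{abstract}

\maketitle

\section*{Introduction}

In \cite{Ro}, Rognes filtered the $K$-theory spectrum of a ring by rank, using the $S_\bullet$-construction. A second rank filtration is obtained by building $K$-theory from direct sums; versions of it appear in \cite{AL} and \cite{GKRWa}. Campbell and Zakharevich \cite{CZ} construct it for convenient addition categories, and their main theorem identifies its $n$-th quotient $\gr_nK$:
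\begin{equation}\label{eq:CZ}
\gr_nK\simeq\bigvee_{[V],\ \rk V=n}K(S_V)_{h\Aut(V)},
\qquad K(S_V)\simeq\Sigma^\infty\Sigma'N\Decomp^\circ_V.
\end{equation}
Here $\Decomp_V^\circ$ is the poset of nontrivial unordered decompositions of $V$, and $\Sigma'$ is the unreduced suspension. (They assume that each rank contains one isomorphism class. In general the quotient $\Gamma$-space is a wedge over the isomorphism class of the total sum, and their argument applies to each summand.)

To use \eqref{eq:CZ} one must know how connected these posets are. For fields and Dedekind domains, \cite{CZ} deduces from a theorem of Charney \cite{Ch}, by means of an appendix by Kupers, that they are wedges of $(n-2)$-spheres. In this paper we answer the question for rings of arbitrary dimension.

\begin{maintheorem}[See Theorem~\ref{thm:main}]\label{A}
Let $R$ be a commutative noetherian ring of Krull dimension at most $d$, where $d\geq1$. Let $V$ be a projective module of constant rank $n\geq1$, and consider its decompositions into summands of constant rank. Then $N\Decomp_V^\circ$ is $(\lceil n/d\rceil-3)$-connected. Hence
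\[\pi_iK(S_V)=0=\pi_i\gr_nK(\Proj_R)\qquad\text{for } i<\Big\lceil\frac nd\Big\rceil-1.\]
\end{maintheorem}

\begin{maintheorem}[See Theorem~\ref{thm:main}]\label{B}
Let $R$ be any ring of Bass stable rank at most $r$, where $r\geq2$, and consider the decompositions of $R^n$ into free summands. Then $N\Decomp_{R^n}^\circ$ is $(\lceil n/r\rceil+\lceil (n-1)/r\rceil-3)$-connected. Hence
\[\pi_iK(S_{R^n})=0=\pi_i\gr_nK(\Free_R)\qquad\text{for } i<\Big\lceil\frac nr\Big\rceil+\Big\lceil\frac{n-1}r\Big\rceil-1.\]
\end{maintheorem}

When $d=1$ or $r=2$ the posets are therefore wedges of $(n-2)$-spheres. This covers all one-dimensional noetherian rings, however singular, and the integral group rings of finite groups. For larger $d$ and $r$ the loss of connectivity really occurs.

\begin{maintheorem}[See Theorems~\ref{thm:sharpP} and~\ref{thm:sharpF}]\label{Cthm}
For all $d$, $r$ and $n$, the bounds for $N\Decomp^\circ_V$ and $K(S_V)$ in Theorems~\ref{A} and~\ref{B} are attained, even rationally, by commutative rings. The bound for $\gr_nK$ is attained for all $n$ in Theorem~\ref{A}, and for all $n\not\equiv1\pmod r$ in Theorem~\ref{B}.
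\end{maintheorem}

The one case we do not settle is that of $\gr_nK(\Free_R)$ with $n\equiv1\pmod r$ and $n>1$. There the extremal homology of $K(S_{R^n})$ might vanish on passing to coinvariants.

The usual route to results like these starts from the complex of partial bases. If that complex is Cohen--Macaulay, as it is for rings of stable rank one, then taking spans shows that the Tits complexes are spherical. This is carried out by Scalamandre \cite{Sc} and by Bernard, Miller and Sroka \cite{BMS}. Charney's argument then passes from Tits complexes to splittings. The hypothesis fails already in stable rank two: by Cohn's examples \cite{Co}, there are principal ideal domains for which the complex of partial bases of $R^2$ is disconnected. A second route is the comparison of splitting complexes with destabilization complexes, due to Hepworth \cite{He} and Randal-Williams \cite{RW}. With the estimates of \cite{vdK,RWW} it gives linear homological bounds in finite stable rank. These are close to Theorem~\ref{B} for large $r$, but their slope is at most $1/2$, so they cannot prove sphericity.

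We follow the first route. The new ingredient is Lemma~\ref{lem:null}: whatever homotopy the relative complex of partial bases has below the top dimension is killed by taking spans. This recovers one degree at every stage of the induction, which is exactly what the optimal bound requires. The examples come from a separate observation, Lemma~\ref{lem:segre}, that products of rings turn generators into nonzero iterated brackets.

\subsection*{Organization}
Section~\ref{sec:posets} collects connectivity estimates for posets and compares ordered with unordered decompositions. Section~\ref{sec:modules} treats partial bases. Section~\ref{sec:summands} passes from partial bases to summands and then to splittings, and proves Theorems~\ref{A} and~\ref{B}. Section~\ref{sec:sharp} proves Theorem~\ref{Cthm}, and Section~\ref{sec:applications} records consequences for $K$-theory.

\subsection*{Notation and conventions}
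Rings are unital and nonzero. Modules are finitely generated right modules. We identify a poset with its nerve, and a simplicial complex with its poset of nonempty simplices. The number of vertices of a simplex $\sigma$ is $|\sigma|$. A map is \emph{$c$-connected} if it is bijective on $\pi_i$ for $i<c$ and surjective on $\pi_c$.

\section{Connectivity of posets}\label{sec:posets}

\subsection{Basic definitions}

The following normalization makes connectivity additive under joins.

\begin{definition}
We write $\dep X\geq c$, and say that $X$ has \emph{depth} at least $c$, if $X$ is $(c-2)$-connected. Thus every space has depth at least $0$, and a nonempty space has depth at least $1$.
\end{definition}

We have $\dep S^{k-1}\geq k$ and $\dep(X*Y)\geq\dep X+\dep Y$. Attaching a cone along a space of depth at least $c$ is a $(c-1)$-connected map. The next lemma is standard; compare \cite[\S9]{Qa} and \cite[\S2]{LvdK}.

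\begin{lemma}\label{lem:attach}\leavevmode
\begin{enumerate}
\item[(a)] Let $\phi\colon X\to Y$ be a map of posets, where chains in $Y$ have bounded length. Put $\phi_{\leq y}=\{x\mid\phi(x)\leq y\}$. If $\dep(\phi_{\leq y}*Y_{>y})\geq c$ for all $y\in Y$, then $\phi$ is $(c-1)$-connected.
\item[(b)] Let $X_0$ be a full subcomplex of a simplicial complex $X$. For a simplex $\sigma$ with no vertex in $X_0$, let $L_\sigma$ be the intersection of its link with $X_0$. If $\dep L_\sigma\geq c+1-|\sigma|$ for all such $\sigma$, then $X_0\to X$ is $(c-1)$-connected.
\end{enumerate}
\end{lemma}

\begin{proof}
For (a), order $X\sqcup Y$ by adding the relations $x<y$ for $\phi(x)\leq y$. This poset deformation retracts to $Y$. It is built from $X$ by adding the elements of $Y$ from the top down, and adding $y$ cones off $\phi_{\leq y}*Y_{>y}$. For (b), build $X$ from $X_0$ by attaching the cones $\sigma*L_\sigma$ along $\partial\sigma*L_\sigma$, in order of increasing $|\sigma|$.
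\end{proof}

\subsection{Ordered and unordered decompositions}

Kupers \cite[Appendix A]{CZ} compares ordered and unordered decompositions in the spherical case. His argument works for any subadditive bound. In both posets, finer decompositions are larger.

\begin{proposition}\label{prop:order}
Let $\mathcal A$ be a convenient addition category with ranks, and let $f$ be a subadditive integer-valued function. If $\dep(\Decomp^{ord}_V)^\circ\geq f(\rk V)-1$ for all nonzero $V$, then $\dep\Decomp^\circ_V\geq f(\rk V)-1$ for all nonzero $V$.
\end{proposition}

\begin{proof}
We induct on $n=\rk V$. Let $\phi$ be the map which forgets the ordering, and let $p=\{V_1,\dots,V_l\}$ with $l\geq2$. Then $\phi_{\leq p}$ is the poset of ordered partitions of an $l$-element set into at least two blocks, which is a sphere $S^{l-2}$. The poset of proper refinements of $p$ is $\prod_i\Decomp_{V_i}$ with its least element removed, so it is equivalent to the join of the $\Decomp^\circ_{V_i}$. The join of these two posets has depth at least
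\[(l-1)+\sum_i\big(f(\rk V_i)-1\big)\geq f(n)-1.\]
By Lemma~\ref{lem:attach}(a), $\phi$ is $(f(n)-2)$-connected, and the claim follows.
\end{proof}

\section{Modules in the stable range}\label{sec:modules}

\subsection{The two settings}

In this section and the next, we fix a class $\C$ of $R$-modules, an integer $r\geq2$ and a function $f$, in one of two ways.
\begin{itemize}
\item[(P)] $R$ is commutative noetherian of dimension at most $d$, with $d\geq1$, and $\C=\Proj_R$ consists of the projective modules of constant rank. Put $r=d+1$ and $f(n)=\lceil n/d\rceil$.
\item[(F)] $R$ has stable rank at most $r$, and $\C=\Free_R$ consists of the free modules. Put $f(n)=\lceil n/r\rceil+\lceil(n-1)/r\rceil$.
\end{itemize}
In both settings $f$ is nondecreasing, and
\begin{equation}\label{eq:f}
f(0)=0,\qquad f(1)=1,\qquad f(a+b)\leq f(a)+f(b).
\end{equation}
In particular $f(n)\leq n$. To see subadditivity in (F), note that $f(n)$ is the least $e$ with $n\leq r\lfloor e/2\rfloor+(e\bmod 2)$, and that this function of $e$ is superadditive because $r\geq2$.

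\begin{definition}
Let $V\in\C$. We write $U\leq V$, and call $U$ a \emph{summand} of $V$, if $U$ is a submodule such that both $U$ and $V/U$ lie in $\C$. The phrase \emph{direct summand} keeps its usual meaning.
\end{definition}

With the injections onto summands as morphisms, $\C$ is a convenient addition category. The elements of $\Decomp^\circ_V$ are the sets of at least two nonzero submodules in $\C$ whose direct sum is $V$.

Let $\C'=\C$ in setting (P), and let $\C'$ be the class of stably free modules in setting (F). We use the following classical facts \cite{Ba,Va}. In setting (F), modules in $\C'$ have a well-defined rank, those of rank at least $r$ are free, and $R^\op$ also has stable rank at most $r$. Thus both settings are preserved by passing to dual modules. In both settings the following holds.
\begin{itemize}
\item[(SR)] Let $P\in\C'$ have rank at least $r$, let $Q$ be projective, and let $(v',v'')\in P\oplus Q$ be unimodular. Then $v'+h(v'')$ is unimodular in $P$ for some linear map $h\colon Q\to P$.
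\end{itemize}
For (F) this is the stable range condition, and for (P) it is \cite[Chapter IV, Theorem 3.1]{Ba}. Applied to $(0,1)\in P\oplus R$, it shows that $P$ contains a unimodular element.

\subsection{Unimodular sets}

For free modules, the result of this subsection is van der Kallen's theorem \cite[Theorem 2.6]{vdK}. The extension to general modules in \cite{Fr} is stated in terms of the largest free direct summand, which loses too much for Theorem~\ref{A}. We therefore give a version of van der Kallen's argument that uses only (SR).

\begin{definition}
Let $Q\in\C'$, and let $\phi\colon\Sigma\to Q$ be a function from a set. The simplices of $U(\phi)$ are the finite subsets of $\Sigma$ which $\phi$ maps bijectively to a basis of a free direct summand of $Q$. We write $U(Q)$ when $\phi$ is the identity.

Call $\phi$ \emph{$m$-large} if its image contains $P\cup(e+P)$, where $P\in\C'$ has rank $m$, the element $e$ is unimodular, and $P\oplus eR$ is a direct summand of $Q$.
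\end{definition}

\begin{lemma}\label{lem:large}
If $\phi\colon\Sigma\to Q$ is $m$-large with $m\geq r$, and $v\in Q$ is unimodular, then the composite $\Sigma\to Q/vR$ is $(m-1)$-large.
\end{lemma}

\begin{proof}
Write $Q=P\oplus Q'$ with $eR$ a direct summand of $Q'$, and write $v=(v',v'')$. Choose $h\colon Q'\to P$ by (SR). The automorphism $(p,y)\mapsto(p+h(y),y)$ preserves $P$ and $e+P$, so we may assume that $v'$ is unimodular. Write $P=P_0\oplus v'R$. Then $Q=P_0\oplus vR\oplus Q'$, so $P_0\oplus eR$ maps isomorphically to a direct summand of $Q/vR$.
\end{proof}

\begin{proposition}\label{prop:vdK}
If $\phi$ is $m$-large, then $\dep U(\phi)\geq m-r+2$.
\end{proposition}

\begin{proof}
A preimage of $e$ is a vertex, which settles the case $m<r$. Let $m\geq r$, and induct on $m$. The inductive hypothesis has the following consequence.
\begin{itemize}
\item[($*$)] Let $\psi\colon\Sigma'\to Q'$ be $m'$-large, and let $E\subseteq Q'$ be a free direct summand of rank $k$, with $m'-k<m$. Then $\dep U(\Sigma'\to Q'/E)\geq m'-k-r+2$.
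\end{itemize}
Indeed, this is vacuous if $m'-k\leq r-2$, and otherwise Lemma~\ref{lem:large} can be applied $k$ times.

Choose $\Sigma_0\subseteq\Sigma$ mapping bijectively to $P\cup(e+P)$, and identify these two sets. We have full subcomplexes
\[U(P)\subseteq U(\phi|_{\Sigma_0})\subseteq U(\phi),\]
and we apply Lemma~\ref{lem:attach}(b) to both inclusions.

Let $\sigma$ be a simplex with $k$ vertices, none in $\Sigma_0$. Then $L_\sigma=U(\Sigma_0\to Q/\spn\phi(\sigma))$, which has depth at least $m-k-r+2$ by ($*$).

Now let $\sigma=\{e+p_1,\dots,e+p_k\}$ be a simplex in $e+P$. The differences $p_i-p_1$ for $i>1$ are a basis of a direct summand $E$ of $P$, and $L_\sigma=U(P\to P/E)$. Since $P$ contains a unimodular element, its identity map is $(m-1)$-large. So ($*$) again gives depth at least $m-k-r+2$.

It follows that $U(P)\to U(\phi)$ is $(m-r)$-connected. This map is null-homotopic, because $U(P)$ lies in the link of $e$. Hence $U(\phi)$ is $(m-r)$-connected.
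\end{proof}

\subsection{Partial bases}

\begin{definition}
For $V\in\C$, let $B(V)\subseteq U(V)$ consist of the simplices whose span is a summand of $V$. We call these \emph{partial bases}.
\end{definition}

\begin{corollary}\label{cor:B}
If $V\in\C$ has rank $n\geq1$, then $\dep B(V)\geq f(n)-1$.
\end{corollary}

\begin{proof}
If $n\geq r$, the identity of $V$ is $(n-1)$-large, so $\dep U(V)\geq n-r+1$. In setting (P) we have $B(V)=U(V)$, and $\max(0,n-d)\geq\lceil n/d\rceil-1$.

Consider setting (F). If $n\leq r$, then $f(n)\leq2$ and $B(V)$ is nonempty. Let $n>r$ and put $s=n-r+1$. Then $f(n)-1\leq f(r)+(n-r)-1=s$, so it suffices to prove that $\dep B(V)\geq s$.

A simplex of $U(V)$ with fewer than $s$ vertices has a stably free complement of rank at least $r$, so it lies in $B(V)$. Let $\sigma=\{v_1,\dots,v_s\}$ be a simplex of $U(V)$, and let $P$ be a complement to its span. The module $P\oplus R$ is stably free of rank $r$, hence free. Let $(p,a)$ be a member of a basis of it, and put
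\[w=p+(v_1+\dots+v_s)a.\]
For each $i$, the quotient of $V$ by the span of $\sigma\setminus\{v_i\}$ is $P\oplus R$, and $w$ maps to $(p,a)$. Thus $w*\partial\sigma\subseteq B(V)$. It follows that there is a map from the $(s-1)$-skeleton of $U(V)$ to $B(V)$ which is the identity on the $(s-2)$-skeleton. Since $U(V)$ is $(s-2)$-connected, so is $B(V)$.
\end{proof}

\section{Summands and splittings}\label{sec:summands}

\subsection{The span map}

\begin{definition}
Let $W\leq V$. The simplices of $B(V,W)$ are the subsets of $V$ which map bijectively to a partial basis of $V/W$. The poset $T(V,W)$ consists of the nonzero submodules of $V$ which map isomorphically to a summand of $V/W$, possibly to all of it. The poset $T(V)$ consists of the nonzero proper summands of $V$. Both posets are ordered by $\leq$.
\end{definition}

Taking spans gives a map of posets $\spn\colon B(V,W)\to T(V,W)$. The following lemma makes no use of (SR). Its proof moves one vertex at a time, as in the study of join complexes \cite[\S3]{HW}, but the homotopies take place in the target.

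\begin{lemma}\label{lem:null}
Let $n=\rk V/W\geq1$, and let $X\subseteq B(V,W)$ be a finite subcomplex of dimension at most $n-2$. Then $\spn\colon X\to T(V,W)$ extends over the cone on $X$.
\end{lemma}

\begin{proof}
Fix a complement $H$ of $W$; it is an element of $T(V,W)$. We induct on $n$, and then on the number of vertices of $X$ outside $H$. If there are none, $X$ maps into the contractible poset $T(V,W)_{\leq H}$. This includes the case $n=1$, where $X$ is empty.

Otherwise let $v\notin H$ be a vertex of $X$, and let $v_0\in H$ be its projection along $W$. Put $W'=W\oplus vR=W\oplus v_0R$. The vertices $v$ and $v_0$ are not adjacent in $B(V,W)$, and both have link $B(V,W')$. Let $L$ be the link of $v$ in $X$. It has dimension at most $n-3$, and $\rk V/W'=n-1\geq1$. By induction, $\spn\colon L\to T(V,W')$ extends over the cone on $L$.

Consider the poset of pairs $(\ell,U)\neq(0,0)$ with $\ell\in\{0,vR,v_0R\}$ and $U\in T(V,W')\cup\{0\}$. It is a model for the join $\{v,v_0\}*T(V,W')$, and $(\ell,U)\mapsto\ell\oplus U$ maps it to $T(V,W)$. So the span map on the subcomplex $\{v,v_0\}*L$ factors as
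\[\{v,v_0\}*L\longrightarrow\{v,v_0\}*T(V,W')\longrightarrow T(V,W).\]
The first map factors through the join of $\{v,v_0\}$ with a cone, so the composite is null-homotopic. Equivalently, the span maps on the two cones $v*L$ and $v_0*L$ are homotopic relative to $L$.

Let $\rho\colon X\to B(V,W)$ be the simplicial map which sends $v$ to $v_0$ and fixes the other vertices. We have shown that $\spn|_X$ is homotopic to $\spn\circ\rho$. The subcomplex $\rho(X)$ has fewer vertices outside $H$, so $\spn\circ\rho$ is null-homotopic.
\end{proof}

\subsection{Posets of summands}

\begin{proposition}\label{prop:Trel}
If $W\leq V$ and $n=\rk V/W$, then $\dep T(V,W)\geq f(n)$.
\end{proposition}

\begin{proof}
We induct on $n$. The case $n=0$ is vacuous, and for $n\geq1$ the poset is nonempty. Let $U\in T(V,W)$ have rank $u$. Then $\spn_{\leq U}=B(U)$, and $T(V,W)_{>U}\cong T(V/U,W)$, where $W$ is identified with its image in $V/U$. By Corollary~\ref{cor:B}, induction and \eqref{eq:f}, their join has depth at least
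\[(f(u)-1)+f(n-u)\geq f(n)-1.\]
By Lemma~\ref{lem:attach}(a), the span map is surjective on $\pi_i$ for $i\leq f(n)-2$. Since $f(n)\leq n$, Lemma~\ref{lem:null} shows that it is also trivial on $\pi_i$ in this range.
\end{proof}

\begin{proposition}\label{prop:T}
If $V$ has rank $n\geq1$, then $\dep T(V)\geq f(n)-1$.
\end{proposition}

\begin{proof}
Let $B'$ be the $(n-2)$-skeleton of $B(V)$. Since $f(n)\leq n$, Corollary~\ref{cor:B} shows that $B'$ is $(f(n)-3)$-connected. For the map $\spn\colon B'\to T(V)$ we have $\spn_{\leq U}=B(U)$ and $T(V)_{>U}\cong T(V/U)$. By induction on $n$, their join has depth at least $f(n)-2$. So the map is $(f(n)-3)$-connected, and therefore $T(V)$ is $(f(n)-3)$-connected.
\end{proof}

\subsection{Posets of splittings}

The rest of the argument follows Charney \cite{Ch}; see also the account in \cite{GKRWb}.

\begin{definition}
Let $S(V)$ be the set of pairs $(P,Q)$ of nonzero summands with $V=P\oplus Q$, ordered by $(P,Q)\leq(P',Q')$ if $P\leq P'$ and $Q'\leq Q$. For $W\in T(V)$, let $S(V,W)$ be the subposet where $W\leq Q$.
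\end{definition}

The chains in $S(V)$ are the nontrivial ordered decompositions of $V$. Thus $(\Decomp^{ord}_V)^\circ$ is the barycentric subdivision of $S(V)$.

\begin{lemma}\label{lem:Srel}
If $W\in T(V)$ and $n=\rk V/W$, then $\dep S(V,W)\geq f(n)$.
\end{lemma}

\begin{proof}
We induct on $n$, for $R$ and $R^\op$ together. Define $\phi\colon S(V,W)\to T(V,W)$ by $\phi(P,Q)=P$. Let $U\in T(V,W)$ have rank $u$, and let $\bar U$ be its image in $\bar V=V/W$. Reduction modulo $W$ identifies $\phi_{\leq U}$ with the poset of splittings
\[\bar V=\bar P\oplus\bar Q\qquad\text{with } 0\neq\bar P\leq\bar U.\]
The inverse takes the preimage of $\bar P$ in $U$ and the preimage of $\bar Q$ in $V$.

If $u=n$, this poset has the greatest element $(\bar V,0)$ and is contractible. If $u<n$, the map $(\bar P,\bar Q)\mapsto(\bar Q^\perp,\bar P^\perp)$ identifies it with $S(\bar V^*,\bar U^\perp)$. As $\bar V^*/\bar U^\perp$ has rank $u$, this has depth at least $f(u)$ by induction.

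By Proposition~\ref{prop:Trel}, $T(V,W)_{>U}$ has depth at least $f(n-u)$. Lemma~\ref{lem:attach}(a) now shows that $\phi$ is $(f(n)-1)$-connected. Its target is $(f(n)-2)$-connected by Proposition~\ref{prop:Trel}, and hence so is its source.
\end{proof}

\begin{theorem}\label{thm:main}
In setting \textup{(P)} or \textup{(F)}, let $V\in\C$ have rank $n\geq1$. Then $S(V)$ and $N\Decomp^\circ_V$ are $(f(n)-3)$-connected. The spectra $K(S_V)$ and $\gr_nK(\C)$ have no homotopy below degree $f(n)-1$.
\end{theorem}

\begin{proof}
Define $\phi\colon S(V)\to T(V)^\op$ by $\phi(P,Q)=Q$. If $W$ has rank $w$, then $\phi_{\leq W}=S(V,W)$ and $(T(V)^\op)_{>W}=T(W)^\op$. By Lemma~\ref{lem:Srel} and Proposition~\ref{prop:T}, their join has depth at least
\[f(n-w)+f(w)-1\geq f(n)-1.\]
Thus $\phi$ is $(f(n)-2)$-connected. By Proposition~\ref{prop:T}, $S(V)$ is $(f(n)-3)$-connected. Proposition~\ref{prop:order} gives the same for $\Decomp_V^\circ$. The last statement follows from \eqref{eq:CZ}, since homotopy orbits preserve connectivity.
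\end{proof}

\section{Optimality}\label{sec:sharp}

\subsection{A rational model for the filtration quotients}

In this section an \emph{algebra} is a commutative differential graded $\Q$-algebra with an extra grading by \emph{weight} $n\geq0$, whose weight $0$ part is $\Q$. Let $\AQ_{n,i}(A)$ be its Andr\'e--Quillen homology, the homology of the derived indecomposables, in weight $n$ and degree $i$. This is the space of generators of a minimal model of $A$. Let $\Lie(A)$ be the dual of $\AQ(A)$, with degrees raised by one. We use the following standard facts \cite{Qb,Qc}.
\begin{enumerate}
\item[(i)] If $A$ has zero differential and is a free module over a polynomial subalgebra $\Q[\sigma]$, there is a long exact sequence relating $\AQ(\Q[\sigma])=\Q\{\sigma\}$, $\AQ(A)$ and $\AQ(A/\sigma)$.
\item[(ii)] $\Lie$ is a contravariant functor to graded Lie algebras. On algebras that are finite-dimensional in each weight, it takes a square-zero extension $\Q\oplus X$ with zero differential to the free Lie algebra on the shifted dual of $X$, and it takes fiber products over $\Q$ to coproducts.
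\end{enumerate}

Let $\G$ be a symmetric monoidal groupoid with an additive rank function and trivial rank $0$ part. The rational chains on $B\G$, weighted by rank, form an $E_\infty$-algebra, and hence are equivalent to an algebra $A(\G)$. The spaces of the spectrum $\gr_nK(\G)$ are the rank $n$ parts of the iterated bar constructions of $B\G$, so
\begin{equation}\label{eq:AQ}
\pi_i\gr_nK(\G)\otimes\Q\cong\AQ_{n,i}(A(\G));
\end{equation}
see \cite[Section 13]{GKRWa} and \cite[Section 2.2 and Appendix A]{KS}.

For the groupoid underlying $\C$ we write $A(\C)$, and take it to be a minimal model. The module $R$ and the rank function give maps
\[\Q[\sigma]\longrightarrow A(\C)\xrightarrow{\ \epsilon\ }\Q[\sigma]\]
whose composite is the identity. Here $\sigma$ has weight $1$ and degree $0$.

\begin{definition}
A \emph{generator} of $A(\C)$ of bidegree $(m,t)$ is a homology class $x$ of weight $m\geq1$ and degree $t$, such that $\epsilon(x)=0$ and $x$ has nonzero image in $\AQ_{m,t}(A(\C))$.
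\end{definition}

\subsection{Products of rings}

The \emph{Segre product} $A\boxtimes A'$ of two algebras has weight $n$ part $A_n\otimes A'_n$. In both of our settings, the groupoid of rank $n$ modules over $R\times R'$ is the product of those over $R$ and over $R'$. By the K\"unneth theorem, products of rings therefore correspond to Segre products of algebras.

\begin{lemma}\label{lem:segre}
Let $A_0,\dots,A_j$ be algebras of the form $A(\C)$, with $j\geq1$. Suppose that $A_i$ has a generator $x_i$ of bidegree $(m_i,t_i)$ for $1\leq i\leq j$, and put
\[A=A_0\boxtimes\dots\boxtimes A_j,\qquad n=\sum_i m_i,\qquad e=\sum_i(t_i+1).\]
Then there are maps $F\to A\to E$, with $F$ and $E$ finite-dimensional in each weight, such that $\AQ_{n,e-1}(F)\to\AQ_{n,e-1}(E)$ is nonzero. In particular, $\AQ_{n,e-1}(A)\neq0$.
\end{lemma}

\begin{proof}
For $i\geq1$, let $F_i$ be the free graded-commutative algebra on $\sigma$ and $x_i$, and let
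\[T_i=F_i/(\sigma x_i,x_i^2)=\Q[\sigma]\times_\Q(\Q\oplus\Q x_i).\]
The images of $\sigma$ and $x_i$ in the indecomposables of $A_i$ are linearly independent. A homogeneous functional on the indecomposables which is $1$ on $x_i$ and $0$ on $\sigma$ defines a map $A_i\to\Q\oplus\Q x_i$. Together with $\epsilon$ this gives maps $F_i\to A_i\to T_i$ whose composite is the quotient map. Put $F_0=T_0=\Q[\sigma]$. Taking Segre products gives maps $F\to A\to T$.

The algebras $F$ and $T$ are multigraded by the exponents of $x_1,\dots,x_j$. Write $\sigma$ again for $\sigma\otimes\dots\otimes\sigma$. Each nonzero multigraded piece of $F$ is a free $\Q[\sigma]$-module of rank one. In the square-free multidegree given by a nonempty set $I\subseteq\{1,\dots,j\}$, its basis element $x_I$ has weight $m_I=\max_{i\in I}m_i$. If $I$ and $J$ are disjoint, then $m_I+m_J>m_{I\cup J}$, so $x_Ix_J$ is divisible by $\sigma$. Hence in square-free multidegrees, $F/\sigma$ agrees with the square-zero extension of $\Q$ on the $x_I$.

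The algebra $T$ has a basis consisting of the powers of $\sigma$ and those $x_I$ for which $m_i$ is constant on $I$. In $T$, each $x_I$ annihilates everything of positive weight. Let $E$ be the quotient of $T$ by $\sigma$ and the $x_I$ with $|I|\geq2$. It is the square-zero extension of $\Q$ on $x_{\{1\}},\dots,x_{\{j\}}$.

The map $F\to E$ factors through $F/\sigma$. We examine it in multidegree $(1,\dots,1)$, where $\AQ$ depends only on the square-free multidegrees of an algebra. There $\AQ(F)\to\AQ(F/\sigma)$ is an isomorphism by (i), and $\AQ(F/\sigma)\to\AQ(E)$ is split surjective. By (ii), the target is dual to the multilinear part of a free Lie algebra on $j$ generators. It has dimension $(j-1)!$, weight $n$ and degree $e-1$.
\end{proof}

\subsection{Projective modules}

\begin{lemma}\label{lem:exP}
For each $m\geq1$ there is a finitely generated commutative $\R$-algebra $R$ of dimension $m$ such that $A(\Proj_R)$ has a generator of bidegree $(m,0)$.
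\end{lemma}

\begin{proof}
Regard the Grassmannian of $m$-planes in $\R^{2m}$ as the set of symmetric idempotent matrices of trace $m$. Let $X$ be the union of its Schubert cells of dimension at most $m$, and let $R$ be the ring of polynomial functions on $X$. As $X$ is semialgebraic of dimension $m$, the ring $R$ has dimension $m$. The image $P$ of the tautological idempotent is projective of constant rank $m$.

In degrees at most $m$, the ring $H^*(X;\F_2)$ is polynomial on the Stiefel--Whitney classes $w_1,\dots,w_m$ of the tautological bundle. So $w_m$ is nonzero and is not a product of classes of positive degree. Therefore $P$ is indecomposable and is not free. The space $\AQ_{m,0}$ has a basis consisting of the indecomposable modules of rank $m$, so $x=[P]-[R^m]$ is a generator.
\end{proof}

\begin{theorem}\label{thm:sharpP}
For all $d,n\geq1$ there is a finitely generated commutative $\R$-algebra $R$ of dimension at most $d$ such that
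\[\pi_{\lceil n/d\rceil-1}\gr_nK(\Proj_R)\otimes\Q\neq0.\]
Hence $\pi_{\lceil n/d\rceil-1}K(S_V)\otimes\Q\neq0$ for some $V$ of rank $n$.
\end{theorem}

\begin{proof}
Put $j=\lceil n/d\rceil$, and write $n=m_1+\dots+m_j$ with $1\leq m_i\leq d$. Let $R$ be the product of $\R$ and the rings given by Lemma~\ref{lem:exP} for $m_1,\dots,m_j$. The first claim follows from Lemma~\ref{lem:segre}, with $e=j$, and \eqref{eq:AQ}. The second follows from \eqref{eq:CZ} and Theorem~\ref{thm:main}.
\end{proof}

\subsection{Free modules}

For $m\geq2$, let $R_m$ be the ring of continuous complex functions on $S^{2m-1}$. It has stable rank $m$, by Vaserstein's formula $\lfloor\dim X/2\rfloor+1$ for the stable rank of $C(X;\mathbb C)$ \cite{Va}.

\begin{lemma}\label{lem:exF}
The algebra $A(\Free_{R_m})$ has a generator of bidegree $(m,1)$.
\end{lemma}

\begin{proof}
Its homology in degree $0$ is $\Q[\sigma]$. So in the minimal model, $\sigma$ is the only indecomposable of degree $0$, all elements of degree $1$ are cycles, and
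\[\AQ_{m,1}=\operatorname{coker}\big(H_1(GL_{m-1}(R_m);\Q)\to H_1(GL_m(R_m);\Q)\big).\]
Taking homotopy classes gives a surjection $GL_m(R_m)\to\pi_{2m-1}U(m)\cong\Z$. It vanishes on $GL_{m-1}(R_m)$, because $\pi_{2m-1}U(m-1)$ is finite. Thus the cokernel is nonzero.
\end{proof}

\begin{theorem}\label{thm:sharpF}
Let $r\geq2$, let $f(n)=\lceil n/r\rceil+\lceil(n-1)/r\rceil$, and let
\[R=\F_2\times\prod_{m=2}^rR_m^{\,\mathbb N},\]
a commutative ring of stable rank $r$. Then $\pi_{f(n)-1}K(S_{R^n})\otimes\Q\neq0$ for all $n\geq1$. If $n\not\equiv1\pmod r$, then also $\pi_{f(n)-1}\gr_nK(\Free_R)\otimes\Q\neq0$.
\end{theorem}

\begin{proof}
The stable rank of a product is the supremum of the stable ranks of its factors. Put $A=A(\Free_R)$. For any $m_1,\dots,m_j$ between $2$ and $r$, we can write $R$ as a product of $R_{m_1},\dots,R_{m_j}$ and one further ring. So Lemma~\ref{lem:segre} applies to $A$, with $e=2j$.

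If $n\not\equiv1\pmod r$, then $n$ is a sum of $j=\lceil n/r\rceil$ such numbers, and $f(n)=2j$. Both claims follow as in Theorem~\ref{thm:sharpP}.

For $n=1$, the spectrum $K(S_R)$ is the sphere. It remains to treat $n=jr+1$ with $j\geq1$, where $f(n)=2j+1$. Let $\G$ be the groupoid of pairs $(V,v)$, with $V$ free and $v\in V\otimes_R\F_2$, under direct sum. A decomposition of $V$ determines a unique decomposition of $(V,v)$, so
\begin{equation}\label{eq:twist}
\gr_nK(\G)\simeq\big(K(S_{R^n})\wedge(\F_2^n)_+\big)_{hGL_n(R)}.
\end{equation}

Over the field $\F_2$, the groupoid of pairs has finite automorphism groups and two isomorphism classes in each positive rank. Its algebra is
\[\Q[\sigma,\tau]/(\tau^2-\sigma\tau)\cong\Q[\tau]\times_\Q\Q[\sigma-\tau],\]
where $\sigma=(\F_2,0)$ and $\tau=(\F_2,1)$. Since $A(\Free_{\F_2})=\Q[\sigma]$ is the unit for the Segre product, it follows that $A(\G)\simeq A\times_\Q A$.

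Apply Lemma~\ref{lem:segre} with $m_1=\dots=m_j=r$. It gives $z\in\Lie(E)$, of weight $jr$ and degree $2j$, with nonzero image $z'\in\Lie(F)$. Let $\beta$ span $\Lie(\Q[\sigma])$, and consider
\[F\times_\Q\Q[\sigma]\longrightarrow A\times_\Q A\longrightarrow E\times_\Q\Q[\sigma].\]
By (ii), the induced map of Lie algebras takes $[z,\beta]$ to $[z',\beta]$. This is nonzero, being the bracket of nonzero elements from the two factors of a coproduct. It has weight $n$ and degree $2j+1$, so $\AQ_{n,2j}(A(\G))\neq0$.

By \eqref{eq:AQ} and \eqref{eq:twist}, $K(S_{R^n})$ has nonzero rational homotopy in some degree at most $2j$. By Theorem~\ref{thm:main}, that degree is $2j$.
\end{proof}

By \eqref{eq:CZ}, $\pi_iK(S_V)\otimes\Q\cong\widetilde H_{i-1}(N\Decomp^\circ_V;\Q)$. So the bounds for the posets are attained as well, and Theorem~\ref{Cthm} is proved.

\section{Applications}\label{sec:applications}

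\subsection{Convergence of the filtration}

Since $f$ is nondecreasing, the cofiber of $F_nK(\C)\to K(\C)$ has no homotopy below degree $f(n+1)-1$. This gives the following.

\begin{corollary}
In setting \textup{(P)} or \textup{(F)}, the map $F_nK(\C)\to K(\C)$ is $(f(n+1)-2)$-connected.
\end{corollary}

\subsection{Dimension one and stable rank two}

\begin{corollary}
Suppose that $\C=\Proj_R$ with $R$ commutative noetherian of dimension at most $1$, or that $\C=\Free_R$ with $R$ of stable rank at most $2$. If $V$ has rank $n\geq2$, then $N\Decomp^\circ_V$ is a wedge of $(n-2)$-spheres. There is a spectral sequence
\[E^1_{s,t}=\bigoplus_{[V],\ \rk V=s+1}H_t\big(\Aut(V);\widetilde H_{s-1}(N\Decomp^\circ_V;\Z)\big)\Longrightarrow H_{s+t}(K(\C);\Z),\]
converging to the homology of the $K$-theory spectrum.
\end{corollary}

\begin{proof}
Here $f(n)=n$. So the nerve is $(n-3)$-connected, and it has dimension at most $n-2$. The spectral sequence is that of the rank filtration, with $E^1$-page computed by \eqref{eq:CZ}.
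\end{proof}

Thus the spectral sequence which \cite{CZ} constructs for fields and Dedekind domains exists for all of these rings. By \cite{Ba}, they include every module-finite algebra over a one-dimensional noetherian ring, such as $\Z[G]$ for $G$ finite. By Theorem~\ref{Cthm}, the corollary fails in dimension $2$ and in stable rank $3$.

\begin{question}
For $j\geq1$, is there a ring $R$ of stable rank $r$ with $\pi_{2j}\gr_{jr+1}K(\Free_R)\neq0$? Can the examples of Section~\ref{sec:sharp} be chosen to be domains?
\end{question}

\end{document}
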